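# The exact neighborliness threshold of the symmetric moment curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we determine the largest arc length $\phi_k$ on which the symmetric moment curve in $\mathbb R^{2k}$ is $k$-neighborly. For even $k$ this proves a conjecture of Barvinok, Lee and Novik. We also prove that $\phi_k$ is strictly decreasing and that $\phi_k-\pi/2\sim(\log k)/(4k)$. Finally, we show that for $2\le j\le k$ any $j$ points in a closed arc of length $\pi-\pi j/(2k)$ span a face. The deficit $\pi j/(2k)$ is optimal up to a constant factor.

## 1. Known results and new results

Let $k\ge2$ and
$$U_k(t)=(\cos t,\sin t,\cos3t,\sin3t,\dots,\cos(2k-1)t,\sin(2k-1)t).$$
Let $\mathcal B_k$ be the convex hull of this curve. Points $t_i\in\mathbb R/2\pi\mathbb Z$ *span a face* if $\operatorname{conv}\{U_k(t_i)\}$ is the intersection of $\mathcal B_k$ with a supporting hyperplane. For $2\le j\le k$, let $\phi_{k,j}$ be the supremum of the lengths of open arcs in which every set of at most $j$ points spans a face. Put $\phi_k=\phi_{k,k}$.

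**Known results.** Smilansky [7] proved $\phi_2=2\pi/3$. Barvinok and Novik [2] proved $\phi_k>0$, and Lee [5] proved $\phi_k>\sqrt6\,k^{-3/2}$. The best general result known to me is due to Barvinok, Lee and Novik [1]:
$$\phi_k>\pi/2,\qquad \phi_k\to\pi/2 .$$
Their proof gives $\phi_k\le\pi/2+O(k^{-1/2})$. They computed $\phi_3=1.9627\ldots$ and $\phi_4=1.8706\ldots$. They also showed that the threshold is attained by a degenerate configuration at the two ends of the arc, with some even multiplicities $p,q$ satisfying $p+q=2k$.

They left three statements open:

* the extremal pair $(p,q)$ is as balanced as possible;
* for even $k$, the number $\phi_k/2$ is the smallest positive root of equation (1) below;
* $\phi_k$ decreases with $k$.

For fewer points, $\phi_{k,2}=\pi-\pi/(2k-1)$ by Barvinok–Novik [2] and Vinzant [8]. For $3\le j<k$, I know of no earlier general lower bound beyond the immediate $\phi_{k,j}\ge\phi_j$.

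**New results.** Let $c_k=4^{-k}\binom{2k}{k}$ and
$$R_k(c)=\frac{(k-1)^{k-1}(k+c)^{k+1}}{k\,\bigl(k^2-(k-\frac12)(1-c)\bigr)^{k-1/2}}\qquad(-1\le c\le1).$$
For $0\le\phi<\pi$ define
$$A_k(\phi)=2kc_k\int_0^{\phi/2}\frac{\tan^{2k-1}u}{\cos u}\,du,\qquad
\widetilde A_k(\phi)=2kc_k\int_0^{\phi/2}\frac{\tan^{2k-1}u}{\cos u}\,R_k(\cos2u)\,du .$$
Both functions increase strictly from $0$ to $\infty$.

**Theorem 1.** For even $k$, the threshold $\phi_k$ is the unique solution of $A_k(\phi)=2$. For odd $k$, it is the unique solution of $\widetilde A_k(\phi)=2$. The only extremal multiplicities are $(k,k)$ and $(k\pm1,k\mp1)$, respectively. For $k\ge3$, any set of at most $k$ points in a *closed* arc of length $\phi_k$ spans a face.

Differentiation, using $(2j+1)c_j=(2j+2)c_{j+1}$, shows that
$$A_k(2\alpha)=(-1)^k\Bigl(1-\frac1{\cos\alpha}\sum_{j=0}^{k-1}(-1)^jc_j\tan^{2j}\alpha\Bigr).$$
So for even $k$ the equation $A_k(2\alpha)=2$ is exactly the one conjectured in [1]:
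$$\cos\alpha+1+\sum_{j=1}^{k-1}(-1)^j\frac{(2j-1)!!}{(2j)!!}\tan^{2j}\alpha=0.\tag{1}$$

**Theorem 2.** The sequence $(\phi_k)_{k\ge2}$ is strictly decreasing, and
$$\phi_k=\frac\pi2+\frac{\log(8\pi k)}{4k-1}-\frac1{16k^2}+O\Bigl(\frac{\log^3k}{k^3}\Bigr).$$

**Theorem 3.** Let $2\le j\le k$. Any set of at most $j$ points in a closed arc of length $\pi-\pi j/(2k)$ spans a face, and
$$\pi-\frac{\pi j}{2k}\ \le\ \phi_{k,j}\ \le\ \pi-\frac{2j-2}{2k-1}.$$

The reduction to the two endpoints is an idea of [1]; we give a short new proof of it. The main new step is Proposition 8, which compares different multiplicities. No computer calculation is needed.

## 2. An integral formula

Let $\mathcal T$ be the span of the coordinates of $U_k$. It is the $2k$-dimensional space of homogeneous polynomials of degree $2k-1$ in $\cos t$ and $\sin t$.

A nonzero $g\in\mathcal T$ has at most $4k-2$ zeros on the circle, counted with multiplicity, and satisfies $g(t+\pi)=-g(t)$. Hence it has at most $2k-1$ zeros in an open interval of length $\pi$.

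Consequently, for any nodes $\mathbf s=(s_1,\dots,s_{2k})$ in an interval $(\theta-\pi,\theta)$, with repetitions allowed, there is a unique $f=f_{\mathbf s}\in1+\mathcal T$ vanishing at the nodes with the given multiplicities. It satisfies
$$f(t)+f(t+\pi)=2.\tag{2}$$
For $s_0,\dots,s_{2k}\in(\theta-\pi,\theta)$ put
$$W(t)=\prod_{l=1}^{2k}\sin(t-s_l),\qquad I(s_0,\dots,s_{2k})=\frac1\pi\int_{\mathbb R}\frac{dy}{\prod_{l=0}^{2k}\sin(\theta+iy-s_l)} .$$
The next lemma is a version of Hermite's classical remainder formula.

**Lemma 4.** The function $I$ is positive, translation invariant and independent of the admissible $\theta$, and $I(s,\dots,s)=c_k$. For $t\in(\theta-\pi,\theta)$,
$$f(t)=W(t)\,I(t,\mathbf s).\tag{3}$$
If $t$ is not a node, then
$$\frac{\partial|f(t)|}{\partial s_l}=-\frac{|W(t)|}{\sin(t-s_l)}\,I(s_l,\mathbf s).\tag{4}$$
In particular, $|f(t)|$ strictly increases when a node moves away from $t$.

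*Proof.* First let $s_0,\dots,s_{2k}$ be distinct. The function $1/\prod_{l=0}^{2k}\sin(z-s_l)$ changes sign under $z\mapsto z-\pi$. The residue theorem in the strip $\theta-\pi<\operatorname{Re}z<\theta$ therefore gives
$$I=\sum_l\prod_{m\ne l}\frac1{\sin(s_l-s_m)}.$$
This proves both invariance statements. With $s_0=t$ it gives
$$W(t)I(t,\mathbf s)=1-\sum_{l=1}^{2k}\ \prod_{m\ge1,\ m\ne l}\frac{\sin(t-s_m)}{\sin(s_l-s_m)}\in1+\mathcal T .$$
By continuity, $WI\in1+\mathcal T$ for repeated nodes as well. It has the required zeros, so (3) holds.

The substitution $y\mapsto-y$ shows that $I$ is real. If $I$ vanished somewhere, some $f$ would have $2k+1$ zeros in $(\theta-\pi,\theta)$. By Rolle's theorem $f'\in\mathcal T$ would have $2k$ zeros there. This forces $f\equiv1$, which is absurd. Since
$$I(s,\dots,s)=\frac1\pi\int_{\mathbb R}\cosh^{-2k-1}y\,dy=c_k>0,$$
connectedness gives $I>0$.

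Finally, (4) follows by differentiating (3) under the integral sign, because
$$\frac{\partial}{\partial s}\frac{\sin(t-s)}{\sin(z-s)}=-\frac{\sin(z-t)}{\sin^2(z-s)}.\qquad\square$$

Put $\sigma_0=\sin(\theta-t)$ and $\sigma_l=\sin(\theta-s_l)$. We have $|\sin(u+iy)|^2=\sin^2u+\sinh^2y$. Taking absolute values in (3) and substituting $S=\sinh y$ gives
$$|f(t)|\le\frac{|W(t)|}{\pi W(\theta)}\int_{\mathbb R}\frac{dS}{\sqrt{1+S^2}\,\sqrt{\sigma_0^2+S^2}\ \prod_{l=1}^{2k}\sqrt{1+S^2/\sigma_l^2}} .\tag{5}$$

**Lemma 5.** Let $t_1\le\dots\le t_k<t_1+\pi$. Take each $t_i$ twice as a node, and let $M=\max_{[t_1,t_k]}f$.

1. If $M<2$, then $f\ge0$ and its only zeros on the circle are the $t_i$. So the $t_i$ span a face.
2. If the $t_i$ are distinct and span a face, then $M\le2$.

*Proof.* By (3), $f$ is positive on $(t_k-\pi,t_1+\pi)$ except at the nodes. The rest of the circle is $[t_1+\pi,t_k+\pi]$, where $f\ge2-M$ by (2). This proves the first claim.

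For the second, a supporting affine function restricts to a nonnegative function on the curve with positive mean. Normalized to have mean $1$, it lies in $1+\mathcal T$ and has double zeros at the $t_i$. So it equals $f$, and (2) gives $f\le2$. $\square$

We will use the following observation. Suppose a set can be enlarged in two disjoint ways to sets that span faces. Then it spans a face itself, as one sees by adding the two supporting functions.

## 3. The two balanced configurations

For positive integers $p,q$ with $p+q=2k$, let
$$M_{p,q}(\phi)=\max_{[0,\phi]}|f|,$$
where the nodes are $0$ taken $p$ times and $\phi$ taken $q$ times. By reflection, $M_{p,q}=M_{q,p}$. From now on we write $\phi=2\alpha$.

**Lemma 6.** We have $M_{k,k}=A_k$, with the maximum attained at $t=\alpha$. Also $M_{k+1,k-1}=\widetilde A_k$.

*Proof.* Write $|f(t)|=F(\xi,\eta)$, where $\xi=t$ and $\eta=\phi-t$. By (4) and translation invariance,
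$$F_\xi=K_1(\phi)\sin^{p-1}\xi\,\sin^q\eta,\qquad F_\eta=K_2(\phi)\sin^p\xi\,\sin^{q-1}\eta .$$
Here $K_1,K_2$ are smooth and positive on $[0,\pi)$, with $K_1(0)=pc_k$ and $K_2(0)=qc_k$.

Equality of the mixed partial derivatives reads
$$K_1'\sin\eta+qK_1\cos\eta=K_2'\sin\xi+pK_2\cos\xi.$$
Letting $\xi\to0$ or $\eta\to0$ with $\phi$ fixed gives
$$K_1'\sin\phi=pK_2-qK_1\cos\phi,\qquad K_2'\sin\phi=qK_1-pK_2\cos\phi .$$
The Wronskian of two solutions of this system is a constant multiple of $\sin^{-2k}\phi$. Hence solutions bounded near $0$ are proportional. Direct substitution now identifies
$$(K_1,K_2)=\frac{c_k}{\cos^{2k}\alpha}\cdot\begin{cases}(k,\ k),&(p,q)=(k,k),\\(k+\cos\phi,\ k-1),&(p,q)=(k+1,k-1).\end{cases}$$

For fixed $\phi$, the maximum of $F$ is at the unique point where $F_\xi=F_\eta$, that is, $K_1\sin\eta=K_2\sin\xi$. Put $\Delta=K_1^2+K_2^2+2K_1K_2\cos\phi$. At that point $\sin\xi=K_1\sin\phi/\sqrt\Delta$ and $\sin\eta=K_2\sin\phi/\sqrt\Delta$. Therefore
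$$M_{p,q}'(\phi)=F_\xi=\frac{K_1^pK_2^q\sin^{2k-1}\phi}{\Delta^{k-1/2}} .$$
In the first case this is $A_k'(\phi)$. In the second case it is $\widetilde A_k'(\phi)$, by the following identity with $c=\cos\phi$:
$$(k+c)^2+(k-1)^2+2c(k+c)(k-1)=2(1+c)\bigl(k^2-(k-\tfrac12)(1-c)\bigr).$$
Since $M_{p,q}(0)=0$, the lemma follows. $\square$

For $\pi/2\le\phi<\pi$ we use the notation
$$\tau=\log\tan\alpha,\qquad\gamma=-\cos\phi=\tanh\tau,\qquad\kappa=2k-\tfrac12 .$$
For $0\le x<1$ put
$$h(x)=\tfrac12\bigl[(1+x)\log(1+x)+(1-x)\log(1-x)\bigr].$$
Since $x\le h'(x)=\operatorname{artanh}x\le x/\sqrt{1-x^2}$, we have
$$x^2/2\le h(x)\le1-\sqrt{1-x^2}.\tag{6}$$

**Lemma 7.** For $\pi/2\le\phi<\pi$ we have $\widetilde A_k(\phi)\ge e^{-\gamma/(k-1)}A_k(\phi)$.

*Proof.* Let $m=k-\frac12$ and $\epsilon=1/(4m)$. By (6),
$$\log R_k(0)=m\bigl[2h(2\epsilon)-\log(1+4\epsilon^2)\bigr]\ge0 .$$
On $[-1,1]$ we have
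$$(\log R_k)'(c)=\frac{m+\frac32c+(k+1)\epsilon}{(k+c)(m+c+\epsilon)}>0 .$$
Consider the denominator minus $k-1$ times the numerator. At $c=-1$ it equals $(k-1)(\frac12-k\epsilon)>0$, and its derivative is $k/2+1+\epsilon+2c>0$.

So $0<(\log R_k)'<1/(k-1)$. Hence $R_k(c)\ge e^{-\gamma/(k-1)}$ for all $c\ge-\gamma$, which proves the lemma. $\square$

## 4. Comparing multiplicities

The balanced configuration does not maximize $M_{p,q}(\phi)$ for all $\phi$. Indeed, (3) gives $M_{p,q}(\phi)\sim c_kp^pq^q(\phi/2k)^{2k}$ as $\phi\to0$, which is smallest when $p=q$. We show that the balanced configuration takes the lead before the level $2$ is reached.

Put $\ell_k=2+\frac12\log(k/3)$.

**Proposition 8.** Let $k\ge4$, let $\nu$ be an integer with $1\le\nu\le k-2$, and suppose $\kappa\tau\ge\ell_k$. Then
$$M_{k+\nu,k-\nu}(\phi)<A_k(\phi).$$
If $\nu\ge3$, then moreover $M_{k+\nu,k-\nu}(\phi)<e^{-\gamma/(k-1)}A_k(\phi)$.

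*Proof.* **Step 1: the maximum of a product of sines.** For $0\le x<1$ and $0<\psi<\pi$ let
$$\mu_x(\psi)=\max_{\xi,\eta\ge0,\ \xi+\eta=\psi}\sin^{1+x}\xi\,\sin^{1-x}\eta,\qquad D(x,\tau)=\int_0^\tau\Bigl(1-\sqrt{1-x^2\operatorname{sech}^2r}\Bigr)dr .$$
We claim that
$$\mu_x(\phi)=\sin^2\alpha\;e^{h(x)-D(x,\tau)},\qquad\mu_x(\pi-\phi)=\cos^2\alpha\;e^{h(x)+D(x,\tau)}.\tag{7}$$

The product is strictly log-concave in $\xi$. Its maximizer satisfies $(1+x)\cot\xi=(1-x)\cot\eta$. It follows that $\xi,\eta<\pi/2$ and $\sin(\xi-\eta)=x\sin\psi$. Hence
$$(\log\mu_x)'(\psi)=(1+x)\cot\xi=\frac2{\tan\xi+\tan\eta}=\frac{\cos\psi+\sqrt{1-x^2\sin^2\psi}}{\sin\psi}.$$
Also $\mu_x(\pi/2)=\frac12e^{h(x)}$.

Subtract $(\log\sin^2\frac\psi2)'=(1+\cos\psi)/\sin\psi$ and integrate from $\pi/2$. With $r=\log\tan\frac\psi2$ we have $dr=d\psi/\sin\psi$ and $\sin\psi=\operatorname{sech}r$, and (7) follows.

**Step 2: comparison with the balanced integral.** Let $p=k+\nu$, $q=k-\nu$ and $x=\nu/k$. For $a>0$ define
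$$J(a)=\frac1\pi\int_{\mathbb R}\frac{dS}{(1+S^2)(1+S^2/a)^k}.$$
The function $J$ is increasing. Rescaling $S$ shows that $J(ba)\le\sqrt b\,J(a)$ for $b\ge1$.

For the multiplicities $(k,k)$, with $t=\alpha$ and $\theta=\alpha+\pi/2$, the integrand defining $I$ is positive. So (5) is then an equality, and Lemma 6 gives
$$A_k(\phi)=\tan^{2k}\alpha\;J(\cos^2\alpha).\tag{8}$$

Now take the multiplicities $(p,q)$ and $0<t<\phi<\theta<\pi$. In (5) we use two inequalities:
$$\sigma_0^2+S^2\ge\sigma_0^2(1+S^2),\qquad\prod_{l=1}^{2k}\sqrt{1+S^2/\sigma_l^2}\ge\bigl(1+S^2/W(\theta)^{1/k}\bigr)^k.$$
The second is Jensen's inequality for $u\mapsto\log(1+e^u)$. Since $W(\theta)^{1/k}\le\mu_x(\pi-\phi)$, formula (7) and the properties of $J$ give
$$|f(t)|\le\frac{|W(t)|}{W(\theta)\sin(\theta-t)}\;e^{(h(x)+D(x,\tau))/2}\,J(\cos^2\alpha).\tag{9}$$

Put $\xi=t$, $\eta=\phi-t$, $\bar\xi=\pi-\theta$ and $\bar\eta=\theta-\phi$. Then $\bar\xi+\bar\eta=\pi-\phi$, and
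$$\sin\phi\,\sin(\theta-t)=\sin\bar\xi\sin\eta+\sin\bar\eta\sin\xi\ge2\sqrt{\sin\xi\sin\eta\sin\bar\xi\sin\bar\eta}.$$
So the fraction in (9) is at most
$$\sin\alpha\cos\alpha\;\frac{\sin^{p-1/2}\xi\,\sin^{q-1/2}\eta}{\sin^{p+1/2}\bar\xi\,\sin^{q+1/2}\bar\eta}.$$
Choose $\theta$ to maximize the denominator, and let $m_\pm=k\pm\frac12$. By (7), the last expression is at most
$$\tan^{2k}\alpha\;\exp\Bigl[m_-h\bigl(\tfrac\nu{m_-}\bigr)-m_+h\bigl(\tfrac\nu{m_+}\bigr)-m_-D\bigl(\tfrac\nu{m_-},\tau\bigr)-m_+D\bigl(\tfrac\nu{m_+},\tau\bigr)\Bigr].$$

The function
$$m\mapsto mD(\nu/m,\tau)=\int_0^\tau\Bigl(m-\sqrt{m^2-\nu^2\operatorname{sech}^2r}\Bigr)dr$$
is convex for $m>\nu$. So the two $D$-terms contribute at most $-2kD(x,\tau)$. Also $\frac d{dm}[m\,h(\nu/m)]=-\lambda(m)$, where
$$\lambda(m)=-\tfrac12\log(1-\nu^2/m^2).$$
Combining these facts with (8) and (9) gives
$$\log\frac{M_{p,q}(\phi)}{A_k(\phi)}\le\Lambda(\tau):=\int_{k-1/2}^{k+1/2}\lambda(m)\,dm+\frac{h(x)}2-\kappa D(x,\tau).\tag{10}$$

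**Step 3: $\Lambda$ is negative.** Let $v=\sqrt{1-x^2}$ and $L=-\log v=\lambda(k)$. Since $q\ge2$ and $k\ge4$,
$$v^2=pq/k^2\ge4(k-1)/k^2\ge3/k .\tag{11}$$

On the interval of integration in (10) we have $m^2-\nu^2\ge3k-\frac{15}4\ge2k$. Thus
$$\lambda''(m)=\frac{\nu^2(3m^2-\nu^2)}{m^2(m^2-\nu^2)^2}\le\frac{3x^2}4 .$$
By the midpoint rule the integral is at most $L+x^2/32$.

Now $x^2\le2(1-v)$. Also $L\le(1+L)(1-v)$, because $e^L\ge1+L$. Together with (6), this gives
$$\int_{k-1/2}^{k+1/2}\lambda(m)\,dm+\frac{h(x)}2\le(1-v)\Bigl(L+\frac{25}{16}\Bigr).\tag{12}$$

Put $\tau_0=(2+L)/\kappa$. By (11), $\tau_0\le\ell_k/\kappa\le\tau$. We have
$$\sqrt{1-x^2\operatorname{sech}^2r}=\sqrt{v^2+x^2\tanh^2r}\le v+\frac{x^2r^2}{2v}\le v+\frac{(1-v)r^2}v .$$
Integrating gives
$$\kappa D(x,\tau_0)\ge(1-v)\Bigl(2+L-\frac{(2+L)^3}{3v\kappa^2}\Bigr).$$
Since $2+L\le2e^{L/2}=2v^{-1/2}$, inequality (11) yields
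$$\frac{(2+L)^3}{3v\kappa^2}\le\frac{8(k/3)^{5/4}}{3(2k-\frac12)^2}<0.07 .$$
Here the middle expression decreases with $k$ and equals $0.0679\ldots$ at $k=4$.

The function $\Lambda$ is decreasing. With (12) we obtain
$$\Lambda(\tau)\le\Lambda(\tau_0)<-0.36\,(1-v)<0 .\tag{13}$$
This proves the first assertion.

**Step 4: the case $\nu\ge3$.** Now $k\ge5$ and $1-v\ge x^2/2\ge9/(2k^2)$. We have $\partial_\tau D\ge\frac12x^2\operatorname{sech}^2\tau$ and $\kappa x^2/2>1/(k-1)$. Hence $\Lambda(\tau)+\tanh\tau/(k-1)$ is also decreasing, and it suffices to show that it is negative at $\tau_0$.

By (11), $L\le(1-v)/v\le(1-v)\sqrt{k/3}$. Also $2\le(1-v)\cdot4k^2/9$. Therefore
$$\frac{\tanh\tau_0}{k-1}\le\frac{2+L}{(k-1)\kappa}\le(1-v)\,\frac{4k^2/9+\sqrt{k/3}}{(k-1)(2k-\frac12)}<0.33\,(1-v).$$
The last fraction decreases with $k$ and equals $0.326\ldots$ at $k=5$. Together with (13), this proves the second assertion. $\square$

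## 5. Proofs of Theorems 1 and 2

The substitution $\tan u=e^r$ in the definition of $A_k$ gives
$$A_k(\phi)=\sqrt2\,kc_k\int_{-\infty}^\tau\frac{e^{\kappa r}}{\sqrt{\cosh r}}\,dr .$$
Since $1-r^2/4\le(\cosh r)^{-1/2}\le1$, for $\tau\ge0$ we get
$$1-\frac{\tau^2}4-\frac1{2\kappa^2}\ \le\ \frac{\kappa\,A_k(\phi)}{\sqrt2\,kc_k\,e^{\kappa\tau}}\ \le\ 1.\tag{14}$$

**Proof of Theorem 1.** Let $\phi^*$ be the solution of the equation in the theorem. Call a pair of positive even integers with $p+q=2k$ *balanced* if $|p-q|\le2$. By Lemma 6, $M_{p,q}(\phi^*)=2$ for balanced pairs. We claim that
$$M_{p,q}(\phi^*)<2\quad\text{for all other even pairs.}\tag{15}$$

For $k=2,3$ there are no other even pairs, so let $k\ge4$. At $\tau=\ell_k/\kappa$, inequality (14) and the standard bound $c_k\le(\pi k)^{-1/2}$ give
$$A_k\le\frac8{15}\,e^2\sqrt{\frac2{3\pi}}<1.82 .$$
At the same point $\widetilde A_k<A_k$, by Proposition 8 with $\nu=1$. Hence $\kappa\tau>\ell_k$ at $\phi^*$, and Proposition 8 applies there.

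* If $k$ is even, the first assertion of Proposition 8 gives (15).
* If $k$ is odd, an unbalanced even pair has $\nu=|p-q|/2\ge3$. The second assertion and Lemma 7 give $M_{p,q}(\phi^*)<\widetilde A_k(\phi^*)=2$.

Now let $t_1<\dots<t_k$ lie in $[0,\phi^*]$, with at least one of them in the interior. This is automatic if $k\ge3$. Take each $t_i$ twice as a node, and let $t\in[t_1,t_k]$ be a point that is not a node.

Move the nodes on the left of $t$ to $0$, and those on the right to $\phi^*$. By Lemma 4 this strictly increases $f(t)$. So $f(t)<M_{p,q}(\phi^*)\le2$ for some positive even $p,q$. By Lemma 5 the $t_i$ span a face. Smaller sets are handled by the observation after Lemma 5.

Conversely, let $\phi^*<\phi<\pi$. Then $M_{p,q}(\phi)>2$ for a balanced pair. By (3), $f$ depends continuously on the nodes. So for $p/2$ distinct points of $(0,\phi)$ close to $0$ and $q/2$ close to $\phi$, the maximum $M$ in Lemma 5 exceeds $2$. These $k$ points do not span a face.

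Thus $\phi_k=\phi^*$, and (15) shows that only balanced pairs are extremal. $\square$

**Proof of Theorem 2.** The inequalities $\phi_2>\phi_3>\phi_4$ follow from the values quoted in Section 1. Let $k\ge4$ and $\tau_k=\log\tan(\phi_k/2)$. The preceding proof, Lemma 7 and Proposition 8 with $\nu=1$ give
$$\tau_k>\ell_k/\kappa>1/k,\qquad2\le A_k(\phi_k)\le2e^{\tau_k/(k-1)}.\tag{16}$$

The substitution $\tan u=e^\tau w^{1/(2k-1)}$ gives
$$A_k(\phi)=c_{k-1}e^{(2k-1)\tau}\int_0^1\rho\bigl(e^\tau w^{1/(2k-1)}\bigr)\,dw,\qquad\rho(y)=\frac y{\sqrt{1+y^2}} .$$
The integral increases with $k$, so $A_{k+1}\ge(1-\frac1{2k})e^{2\tau}A_k$. By Lemma 7 and (16), at $\phi=\phi_k$ we have
$$\min(A_{k+1},\widetilde A_{k+1})\ge2\Bigl(1-\frac1{2k}\Bigr)e^{(2-1/k)\tau_k}>2\Bigl(1-\frac1{2k}\Bigr)\Bigl(1+\frac1k\Bigr)>2 .$$
Hence $\phi_{k+1}<\phi_k$.

In particular $\tau_k\le\frac12\log3$. Now use (14), (16) and Stirling's formula $c_k=(\pi k)^{-1/2}\bigl(1-\frac1{8k}+O(k^{-2})\bigr)$. They give
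$$\kappa\tau_k=\log\frac{\sqrt2\,\kappa}{kc_k}+O(\tau_k^2)=\frac12\log(8\pi k)-\frac1{8k}+O(\tau_k^2).$$
This first shows that $\tau_k=O(k^{-1}\log k)$. Dividing by $\kappa$ and using
$$\phi_k=2\arctan e^{\tau_k}=\pi/2+\tau_k+O(\tau_k^3)$$
then gives the stated expansion. $\square$

## 6. Proof of Theorem 3

The next lemma uses the classical conformal map of a real-rooted polynomial onto a slit ("comb") domain. See [3] for background on this technique.

**Lemma 9.** Let $P(t)=C\prod_{m=1}^k\sin(t-z_m)$ with all $z_m$ real and $\max_{\mathbb R}|P|=1$. Its zeros cut $\mathbb R/\pi\mathbb Z$ into open intervals. Suppose that $|P|$ attains the value $1$ in at least $N\ge1$ of these intervals, but not in the interval $G$. Then
$$|G|<\frac{\pi(k-N+1)}{2k}.$$

*Proof.* On the unit disc let
$$\Phi(w)=C'w\prod_{m=1}^k(1-e^{-2iz_m}w)^{-2/k},$$
with $|C'|$ chosen so that $|\Phi(e^{2it})|=|P(t)|^{-2/k}$. Then
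$$\operatorname{Re}\frac{w\Phi'(w)}{\Phi(w)}=\frac1k\sum_m\operatorname{Re}\frac{1+e^{-2iz_m}w}{1-e^{-2iz_m}w}>0 ,$$
so $\Phi$ is starlike and univalent.

On the unit circle, $\arg\Phi$ is constant between zeros of $P$. At a zero it jumps by $2\pi/k$ times the multiplicity. So the image $\Omega$ of $\Phi$ is the plane minus radial rays, one for each interval, in distinct directions.

Let $\zeta=e^{2\pi i/k}$ and $\Gamma_l=\zeta^l[1,\infty)$ for $0\le l<k$. Choose $\arg C'$ so that $G$ corresponds to the ray $[r_0,\infty)$, where $r_0>1$. Every removed ray lies in some $\Gamma_l$. There is a set $Q\subset\{1,\dots,k-1\}$ of size $N$ such that the whole of $\Gamma_a$ is removed for each $a\in Q$.

Let $H$ be the harmonic measure of $[r_0,\infty)$ in $\Omega$, extended continuously to $\mathbb C$. By conformal invariance, $H(0)=|G|/\pi$.

The function $H$ is bounded and harmonic on $\mathbb C\setminus\bigcup_l\Gamma_l$, and this domain is invariant under rotation by $\zeta$. Hence
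$$kH(0)=\int_1^\infty\sum_{l=0}^{k-1}H(r\zeta^l)\,d\omega(r)\tag{17}$$
for a probability measure $\omega$ with support $[1,\infty)$.

For $a\in Q$ let $H_a$ be the harmonic measure of $\Gamma_0$ in $\mathbb C\setminus(\Gamma_0\cup\Gamma_a)$. The maximum principle gives $H\le H_a$. The reflection exchanging $\Gamma_0$ and $\Gamma_a$ gives
$$H_a(r\zeta^l)+H_a(r\zeta^{a-l})=1 .$$
So $H_a=\frac12$ on the mirror line, and $H_a\le\frac12$ on the half-plane containing $\Gamma_a$. That is,
$$H_a(r\zeta^l)\le\tfrac12\qquad\text{for }a/2\le l\le(a+k)/2 .$$

Let $a_1=\min Q$ and $a_2=\max Q$. The terms of (17) with $l\in Q$ vanish. The $k-1-N$ terms with $l\notin Q\cup\{0\}$ average at most $\frac12$, as follows.

* For $0<l<a_1$, pair $l$ with $a_1-l$ and use $H_{a_1}$.
* For $a_2<l<k$, pair $l$ with $a_2+k-l$ and use $H_{a_2}$.
* For $a_1<l<a_2$, use the half-plane bound, with $a=a_1$ if $l\le k/2$ and $a=a_2$ otherwise.

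The term $l=0$ is at most $1$, and it is less than $1$ for $r<r_0$. Therefore $kH(0)<1+(k-1-N)/2$, as claimed. $\square$

**The lower bound.** By the observation after Lemma 5, it suffices to treat exactly $j$ points. After a rotation they are
$$-\beta=t_1<\dots<t_j=\beta,\qquad\pi-2\beta\ge\frac{\pi j}{2k}.$$
Let $d=k-j$. Among monic real polynomials $T$ of degree $d$, choose one minimizing the maximum modulus on $[-\beta,\beta]$ of
$$P(t)=\cos^dt\;T(\tan t)\prod_{i=1}^j\sin(t-t_i).$$
By Chebyshev's alternation theorem with a nonnegative weight, this maximum is attained at $d+1$ points at which $T(\tan t)$ alternates in sign. So $T(\tan t)$ has $d$ zeros in $(-\beta,\beta)$ separating these points.

Thus $P$ is a constant multiple of $\prod_{m=1}^k\sin(t-z_m)$ with all $z_m\in[-\beta,\beta]$. Rescale $P$ so that $\max_{[-\beta,\beta]}|P|=1$.

Let $G=(\beta,\pi-\beta)$. If $|P|<1$ on $G$, then Lemma 9 with $N=k-j+1$ gives $|G|<\pi j/(2k)$, a contradiction. So $|P(\theta)|\ge1$ for some $\theta\in G$.

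Take each $z_m$ twice as a node. Then $W$ is a multiple of $P^2$, so $W(t)\le W(\theta)$ on $[-\beta,\beta]$. Let
$$\sigma=\min\{\sin(\theta-\beta),\ \sin(\theta+\beta)\}.$$
For $t\in[-\beta,\beta]$, concavity of the sine gives $\sigma_0\ge\sigma$ in (5). At least two of the $\sigma_l$ equal $\sigma$, because $\pm\beta$ are double nodes. Hence on $[-\beta,\beta]$
$$f(t)\le\frac1\pi\int_{\mathbb R}\frac{dS}{\sigma(1+S^2/\sigma^2)^{3/2}}=\frac2\pi<2 .$$

By Lemma 5, the $z_m$ span a face. The bound $f<2$ on $[-\beta,\beta]$ persists when the $d$ added zeros are moved slightly. So $\{t_1,\dots,t_j\}$ can be enlarged in two disjoint ways to sets spanning faces, and it spans a face itself.

**The upper bound.** We adapt the standard growth estimate for incomplete polynomials [4, 6]. Let $0<\phi<\min(\pi,\phi_{k,j})$, and put $m=2j-2$, $n=2k-1$ and $r=m/n$.

Consider the point $-\phi$ together with $j-1$ distinct points tending to $0$. Their normalized supporting functions lie in $1+\mathcal T$ and take values in $[0,2]$. A subsequence converges to some $f\in1+\mathcal T$ with $0\le f\le2$. This limit has a zero of order at least $m$ at $0$, and $f(\pi-\phi)=2$ by (2). As a trigonometric polynomial of degree at most $n$, it satisfies $|f(z)|\le2e^{n|\operatorname{Im}z|}$.

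On $\mathbb C\setminus\bigl((-\infty,-r]\cup[r,\infty)\bigr)$ let $w=\sqrt{1-z^2/r^2}$ with $\operatorname{Re}w>0$, and define
$$g(z)=f(z)\Bigl(\frac{r(1+w)}z\,e^{-w}\Bigr)^m .$$
This function is holomorphic, since $f$ vanishes to order at least $m$ at $0$. It is bounded, since
$$m\operatorname{Re}w=n\operatorname{Re}\sqrt{r^2-z^2}\ge n|\operatorname{Im}z| .$$
On the two slits $w$ is purely imaginary and $|1+w|=|z|/r$, so $|g|=|f|\le2$ there. The maximum principle for bounded holomorphic functions gives $|g|\le2$ everywhere.

For $0<z<r$ we have $0<w<1$ and $r(1+w)/z=e^{\operatorname{artanh}w}>e^w$. Hence $f(z)<2$ on $(0,r)$. Since $f(\pi-\phi)=2$, it follows that
$$\pi-\phi\ge r=\frac{2j-2}{2k-1}.$$
This proves the upper bound. $\square$
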